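\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\Ldim}{\mathrm{Ldim}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W}[1]}

\title{Inapproximability of Littlestone's Dimension\\ from $\FPT\neq\Wone$ via Low-Degree Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of approximating Littlestone's Dimension and VC Dimension of a concept class given as a matrix of size $n$. Manurangsi (ITCS 2023) ruled out polynomial-time $o(\log n)$-approximation under Gap-ETH, which has since been reported false, and under a quasi-polynomial average-case hypothesis on planted cliques. We show that $\FPT\neq\Wone$ alone rules out polynomial-time $O(\log\log n)$-approximation of Littlestone's Dimension, and in particular every constant factor. The reduction is deterministic and starts from the exact Clique problem. It also shows that both dimensions are hard to approximate to within $(\log n)^{1/2-\eps}$, unless cliques of size $\log N$ in $N$-vertex graphs can be detected in worst-case time $N^{(\log N)^{1-\Omega(1)}}$.
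\end{abstract}

\section{Introduction}

The VC Dimension~\cite{VC71} of a concept class $\C\subseteq\{0,1\}^X$ determines how many samples are needed for PAC learning. Its Littlestone's Dimension~\cite{Lit88} is the number of mistakes made by the best online learner. We study how well these quantities can be estimated when $\C$ is written out as a binary matrix with $n=|X|\cdot|\C|$ entries.

Both dimensions are at most $\log n$, and both can be computed in time $n^{O(\log n)}$. NP-hardness is therefore not to be expected, and lower bounds need other starting points. Exact computation is LOGNP-hard for both~\cite{PY96,FL98}, and VC Dimension is $\Wone$-complete when parameterized by its value~\cite{DEF93}. Manurangsi and Rubinstein~\cite{MR17} gave the first hardness of approximation, for small constant factors, under the randomized Exponential Time Hypothesis (ETH). Manurangsi~\cite{Man23} then used a reduction from Biclique to exclude the following polynomial-time approximation ratios for both dimensions:
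\begin{itemize}
\item $o(\log n)$, under Gap-ETH or the Strongish Planted Clique Hypothesis~\cite{MRS21};
\item $\log n/(\log\log n)^{O(1)}$, for a large enough exponent, under ETH;
\item every constant, under the Planted Clique Hypothesis.
\end{itemize}

Each of these hypotheses either asserts exponential hardness of 3SAT or asserts hardness on average. The first kind no longer appears tenable: two recent manuscripts~\cite{Ope26,Cla26} give $2^{o(N)}$-time algorithms for 3SAT with $N$ variables, contradicting ETH and Gap-ETH. Many lower bounds survive in a slightly weaker form if 3SAT needs time $2^{N^{1-o(1)}}$~\cite{MIT26}, but that is again a conjecture about a specific exponent. The standard assumption $\FPT\neq\Wone$ names no exponent and has no built-in gap. It suffices for strong inapproximability of Clique~\cite{Lin21,CLZ26}, which suggests the following question.

\begin{question}\label{q:main}
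Does $\FPT\neq\Wone$ exclude polynomial-time $O(1)$-approximation of VC Dimension or of Littlestone's Dimension?
\end{question}

\subsection{Our Contributions}

Our main result gives a positive answer for Littlestone's Dimension, even for a growing ratio.

\begin{theorem}\label{thm:w1}
Assuming $\FPT\neq\Wone$, for every constant $C$, no polynomial-time algorithm approximates Littlestone's Dimension to within a factor of $C\log\log n$.
\end{theorem}

More precisely, such an algorithm would solve $k$-Clique on $N$-vertex graphs in time $2^{O(k^{10})}N^{O(1)}$.

The assumption $\FPT\neq\Wone$ follows from each of ETH, Gap-ETH and the Strongish Planted Clique Hypothesis. In fact, it follows from \emph{any} hypothesis that yields the $o(\log n)$ bound of~\cite{Man23}. Indeed, if $\FPT=\Wone$ then VC Dimension is fixed-parameter tractable, and so it has a polynomial-time $o(\log n)$-approximation by~\cite[Appendix A]{Man23}.

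Our second result covers both dimensions and has a larger ratio. It uses the \emph{Log-Clique Hypothesis} (Assumption~\ref{as:logclique}), which says that detecting a clique of size $\log N$ takes time $N^{(\log N)^{1-o(1)}}$ in the worst case. This is a consequence both of the Strongish Planted Clique Hypothesis and of the $2^{N^{1-o(1)}}$ hypothesis for 3SAT.

\begin{theorem}\label{thm:logclique}
Assuming the Log-Clique Hypothesis, for every constant $\eps>0$, no polynomial-time algorithm approximates VC Dimension or Littlestone's Dimension to within a factor of $(\log n)^{1/2-\eps}$.
\end{theorem}

The improvement over~\cite{Man23} is thus in the assumptions, and it comes with smaller ratios. We do not reach $o(\log n)$ under $\FPT\neq\Wone$, and Question~\ref{q:main} remains open for VC Dimension. Section~\ref{sec:conclusion} explains where our method stops.

\subsubsection{Reduction from Linear Tests}

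Both theorems pass through a problem in which a proof is a matrix, and each test applies an arbitrary predicate to three linear combinations of its rows.

\begin{definition}[$D$-Gap Linear Test Problem]\label{def:test}
The input is a prime field $\F=\F_p$, integers $K,m\ge1$ and, for every $\sigma\in\F$, a matrix $L_\sigma\in\F^{3\times K}$ and a set $A_\sigma\subseteq\F^{3\times m}$. We say that the test $\sigma$ \emph{accepts} $W\in\F^{K\times m}$ if $L_\sigma W\in A_\sigma$. The task is to tell apart:
\begin{itemize}
\item (YES) Some $W$ is accepted by all tests.
\item (NO) Every $W$ is accepted by at most $D$ tests.
\end{itemize}
\end{definition}

To turn an instance into a concept class, we attach its tests to the points of a fixed class of large dimension.

\begin{definition}[Frame]\label{def:frame}
A \emph{frame of length $t$} consists of a finite set $V$, a concept class $\cS=\{s_z: z\in\{0,1\}^t\}$ on $V$, and a map $\tau:V\to\F$.

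The \emph{$(K,D)$-restricted game} is online learning of $\cS$ with the following restriction. The adversary announces a set $\Gamma\subseteq\F$, and up to $K$ times during the game it may announce a superset that replaces $\Gamma$. At all times $|\Gamma|\le D$, and every sample $v$ must satisfy $\tau(v)\in\Gamma$ when it is presented. We write $M(K,D)$ for the optimal mistake bound in this game.
\end{definition}

\begin{theorem}\label{thm:red}
Given an instance of $D$-Gap Linear Test and a frame of length $t\ge 1$, one can construct a concept class $\C$ in deterministic time $|V|^{O(1)}p^{O(m+tK)}$ such that:
\begin{itemize}
\item In the YES case, $\VC(\C)\ge\VC(\cS)$ and $\Ldim(\C)\ge\Ldim(\cS)$.
\item In the NO case, $\Ldim(\C)\le M(K,D)+5K+3\log m$.
\end{itemize}
\end{theorem}

The difficulty is that our polynomial-size instances have $D>\log n$. A cheating proof can then pass more tests than any shattered set has points. The main new ingredient is a frame, built on a colored binary tree, for which $M(K,D)$ is much smaller than $\Ldim(\cS)$ even when $D$ is far larger than $t$.

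The other ingredients have a long history. Low-degree extensions and their restrictions to curves come from instance hiding and PCPs~\cite{BF90,BFLS91,ALMSS98}, and certifying zeros by a quotient polynomial is as in~\cite{BS08}. Linear combinations of vertex encodings underlie the hardness results for Clique in~\cite{Lin21,CLZ26} and the parameterized PCPs of~\cite{GLRSW24}. Consistency checks by polynomial evaluation are used in~\cite{CLZ26}. Letting each concept carry a string that selects a test is in the spirit of~\cite{MR17}.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes definitions and hypotheses. Section~\ref{sec:red} proves Theorem~\ref{thm:red}, and Section~\ref{sec:test} reduces Clique to Gap Linear Test. Sections~\ref{sec:w1} and~\ref{sec:logclique} prove Theorems~\ref{thm:w1} and~\ref{thm:logclique}. Open problems appear in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

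Logarithms are to base $2$, and $[a]=\{1,\dots,a\}$. An $\alpha(n)$-approximation algorithm returns a number in $[\OPT/\alpha(n),\OPT]$, where ratios below $1$ are read as $1$. Algorithms are deterministic. Our proofs also apply to randomized algorithms under the randomized versions of the assumptions.

\subsection{VC Dimension and Littlestone's Dimension}

A set $S\subseteq X$ is \emph{shattered} by $\C$ if every function $S\to\{0,1\}$ is the restriction of a concept. The largest size of a shattered set is $\VC(\C)$.

In online learning, an adversary presents samples one at a time. The learner predicts each label and is then told the correct one, and all labels must agree with a single concept of $\C$. The least worst-case number of mistakes of a deterministic learner is $\Ldim(\C)$. The learner need not be efficient.

A \emph{mistake tree} of depth $d$ is a complete binary tree of depth $d$ whose internal vertices hold samples, with the two edges below each vertex labeled $0$ and $1$, such that every root-to-leaf path agrees with some concept. Littlestone~\cite{Lit88} proved that $\Ldim(\C)$ is the largest depth of a mistake tree. In particular, $\VC(\C)\le\Ldim(\C)\le\log|\C|$.

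\subsection{Clique Hypotheses}

The $k$-Clique problem asks whether a given $N$-vertex graph has a clique of size $k$. It is $\Wone$-complete~\cite{DF95}, so our main assumption can be stated as follows.

\begin{assumption}[$\FPT\neq\Wone$]
There is no computable function $f$ such that $k$-Clique can be solved in time $f(k)N^{O(1)}$.
\end{assumption}

The second assumption concerns the range of $k$ studied by Feige and Kilian~\cite{FK97}.

\begin{assumption}[Log-Clique Hypothesis]\label{as:logclique}
There is no constant $\delta>0$ such that $k$-Clique with $k\le\log N$ can be solved in time $N^{O((\log N)^{1-\delta})}$.
\end{assumption}

Suppose such an algorithm existed. After padding with isolated vertices, it could look for a clique of size $\lceil3\log N\rceil$. It would thus detect a planted clique of size $N^{\Omega(1)}$ in $G(N,1/2)$ in time $N^{o(\log N)}$, contrary to the Strongish Planted Clique Hypothesis. It would also solve 3SAT with $M$ clauses in time $2^{O(M^{1-\delta/2})}$: split the clauses into $\lceil\sqrt M\rceil$ groups, and look for pairwise consistent satisfying assignments of the groups. This contradicts the Satisfiability Hypothesis of~\cite{SH90}, which is equivalent to the $2^{N^{1-o(1)}}$ hypothesis mentioned above~\cite{MIT26}.

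\section{Reducing Linear Tests to VC/Littlestone's Dimension}\label{sec:red}

We begin with the idea. A sample consists of a point of the frame together with an accepting view for the test attached to it. A concept consists of a string $z$ and a short fingerprint of a proof, computed with $z$ as the seed. It behaves like $s_z$ on views that match the fingerprint, and it is zero elsewhere.

In the NO case, the learner collects the linear equations revealed by positive samples. As long as these are consistent with some proof, they imply accepting views for at most $D$ tests, and the learner is playing the restricted game. If they ever become inconsistent, they nearly determine $z$, after which learning is easy.

\subsection{Some Helpful Lemmas}

We need two standard facts. The first is the closure algorithm (see, e.g.,~\cite{HSW90}), and the second is the Weighted Majority algorithm~\cite{LW94}.

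\begin{lemma}\label{lem:affine}
Let $\E$ be a finite field. Suppose each $x\in X$ has an associated affine subspace $U_x\subseteq\E^K$, possibly empty, and for $u\in\E^K$ let $c_u(x)=1$ iff $u\in U_x$. Then $\Ldim(\{c_u:u\in\E^K\})\le K$.
\end{lemma}

\begin{proof}
Start with $U=\E^K$. Predict $1$ iff $U\subseteq U_x$, and after a positive sample replace $U$ by $U\cap U_x$. The target $u$ always lies in $U$. Hence every mistake occurs on a positive sample and lowers $\dim U$.
\end{proof}

\begin{lemma}\label{lem:union}
A union of at most $m$ classes, each of Littlestone's Dimension at most $K$, has Littlestone's Dimension at most $3(K+\log m)$.
\end{lemma}

\begin{proof}
Run an optimal learner for each class, letting it predict arbitrarily once its class is ruled out. Give each learner weight $1$, predict by weighted majority, and halve the weight of each learner that errs. Each of our mistakes multiplies the total weight by at most $3/4$, while one learner keeps weight at least $2^{-K}$. After $\mu$ mistakes we have $2^{-K}\le m(3/4)^\mu$, so $\mu\le3(K+\log m)$.
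\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Construct the field $\E=\F_{p^t}$ by exhaustive search, and identify the strings $z\in\{0,1\}^t$ with distinct elements of $\E$. For a row vector $y\in\F^m$, put $y(z)=\sum_{j=1}^m y_jz^{j-1}\in\E$. For a matrix $Y$ with $m$ columns, let $Y(z)$ be the column vector obtained by doing this to each row. The domain is
\[
X=\{(v,Y): v\in V,\ Y\in A_{\tau(v)}\}.
\]
For each $z\in\{0,1\}^t$ and $u\in\E^K$, the class $\C$ contains the concept
\[
c_{z,u}(v,Y)=1\quad\Longleftrightarrow\quad s_z(v)=1\ \text{ and }\ L_{\tau(v)}u=Y(z).
\]
There are at most $|V|p^{3m}$ samples and at most $2^tp^{tK}$ concepts, which gives the running time.

\medskip\noindent\textbf{(Completeness)}
Let $W$ be accepted by all tests, and put $Y_v=L_{\tau(v)}W$. Then $(v,Y_v)\in X$ and $L_{\tau(v)}W(z)=Y_v(z)$. Hence $c_{z,W(z)}(v,Y_v)=s_z(v)$ for all $z$ and $v$. So a restriction of $\C$ contains a copy of $\cS$, and both inequalities follow.

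\medskip\noindent\textbf{(Soundness)}
We describe a learner for an unknown target $c_{z,u}$. It maintains an $\F$-linear subspace $\Lambda\subseteq\F^K\times\F^m$ of row vectors, initially $\{0\}$, with the invariant
\begin{equation}\label{eq:inv}
a u=y(z)\qquad\text{for all }(a,y)\in\Lambda.
\end{equation}
Say that $\Lambda$ \emph{covers} $(\sigma,Y)$ if it contains the three rows of the matrix $[\,L_\sigma\mid Y\,]$. Let
\[
\Gamma(\Lambda)=\{\sigma\in\F:\ \Lambda\text{ covers }(\sigma,Y)\text{ for some }Y\in A_\sigma\}.
\]
This set can only grow as $\Lambda$ grows.

Call $\Lambda$ \emph{consistent} if it has no element $(0,y)$ with $y\ne0$. A consistent $\Lambda$ is the graph of a linear map on a subspace of $\F^K$. Therefore $\dim\Lambda\le K$, and there is $W\in\F^{K\times m}$ with $aW=y$ for all $(a,y)\in\Lambda$. Every $\sigma\in\Gamma(\Lambda)$ accepts this $W$, so $|\Gamma(\Lambda)|\le D$.

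The first stage lasts while $\Lambda$ is consistent. We run an optimal learner for the restricted game and announce $\Gamma(\Lambda)$ to it. A sample $(v,Y)$ is handled as follows.
\begin{enumerate}
\item Suppose $\Lambda$ covers $(\tau(v),Y)$. Then $\tau(v)\in\Gamma(\Lambda)$, and by~\eqref{eq:inv} the label is $s_z(v)$. Pass $v$ and then its label to the restricted learner, and copy its prediction.
\item Otherwise, predict $0$. After a mistake, add the rows of $[\,L_{\tau(v)}\mid Y\,]$ to the span $\Lambda$. This preserves~\eqref{eq:inv} because the label was $1$, and it increases $\dim\Lambda$. If $\Lambda$ is still consistent, announce the new $\Gamma(\Lambda)$.
\end{enumerate}
At most $K$ mistakes of the second type leave $\Lambda$ consistent. So the restricted game is played legally, and the first stage has at most $M(K,D)+K+1$ mistakes.

The second stage begins if $\Lambda$ acquires an element $(0,y)$ with $y\neq0$. By~\eqref{eq:inv}, $z$ is then a root of a known nonzero polynomial of degree less than $m$. This leaves fewer than $m$ candidates $z'$. For each of them, Lemma~\ref{lem:affine} applies to the class $\{c_{z',u'}:u'\in\E^K\}$. By Lemma~\ref{lem:union}, we can finish with at most $3(K+\log m)$ further mistakes.

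The total is at most $M(K,D)+4K+1+3\log m$, which proves the claim.
\end{proof}

\section{Hardness of Gap Linear Test}\label{sec:test}

We now create a gap from exact Clique. The proof will contain the names of the clique vertices, arranged in $\kappa$ groups of $g$. We pass a curve through all pairs of groups, and a test evaluates the low-degree extension of the adjacency matrix at one point of the curve. The reduction can afford to tabulate this extension, so the graph need not have any structure.

\begin{lemma}\label{lem:test}
Let $\kappa,h\ge2$ and $g,\ell\ge1$ be integers, and let $p>\max\{h,\kappa^2,2g^2\}$ be a prime. Put
\[
K=\kappa+\kappa^2h,\qquad m=(g+2)\ell,\qquad D=3\kappa^2h\ell.
\]
Given a graph $G$ with at most $h^\ell$ vertices, one can construct in time $p^{O(m)}$ an instance of $D$-Gap Linear Test with parameters $p,K,m$. It is a YES instance if $G$ has a clique of size $\kappa g$, and a NO instance otherwise. Moreover, $D\le Km$.
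\end{lemma}

\begin{proof}
The last claim holds because $m\ge3\ell$.

\emph{Polynomial equations.}
Let $H=\{0,\dots,h-1\}\subseteq\F$, and name the vertices by distinct strings in $H^\ell$. By interpolation, there is a polynomial $B$ in $2\ell$ variables, of degree less than $h$ in each, with the following values on $H^\ell\times H^\ell$: it is $0$ if its two arguments name adjacent vertices, and $1$ otherwise. In particular, it is $1$ on equal arguments.

View $x,x'\in\F^{g\ell}$ as $2g$ blocks of length $\ell$ in total. Let $P_0(x,x')$ be the sum of $B$ over all $\binom{2g}{2}$ pairs of these blocks. Since $\binom{2g}2<p$, for $x,x'\in H^{g\ell}$ we have $P_0(x,x')=0$ iff the blocks name a clique of size $2g$. For $\nu\in[g\ell]$, let $P_\nu(x,x')=\prod_{c\in H}(x_\nu-c)$. Then $G$ has a clique of size $\kappa g$ iff there are $x^1,\dots,x^\kappa\in\F^{g\ell}$ with
\begin{equation}\label{eq:sys}
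P_\nu(x^i,x^j)=0\qquad\text{for all }0\le\nu\le g\ell\text{ and all }i\ne j.
\end{equation}

\emph{The curve.}
Assign distinct elements $e_{ij}\in\F$ to the fewer than $\kappa^2$ ordered pairs $i\ne j$. Let $\phi_{ij}(T)$ be the Lagrange basis polynomials for these points, and let $Z(T)=\prod_{i\neq j}(T-e_{ij})$. Define
\[
\gamma(T)=\sum_{i\ne j}\phi_{ij}(T)\,x^i,\qquad
\gamma'(T)=\sum_{i\ne j}\phi_{ij}(T)\,x^j,\qquad
Q_\nu(T)=P_\nu(\gamma(T),\gamma'(T)).
\]
Since $Q_\nu(e_{ij})=P_\nu(x^i,x^j)$, condition~\eqref{eq:sys} holds iff $Z$ divides every $Q_\nu$. Write $\Delta=\kappa^2h$. Then $\deg Q_\nu<\Delta$ for $\nu\ge1$, and $\deg Q_0<2\ell\Delta$.

\emph{The tests.}
We interpret $W\in\F^{K\times m}$ as follows. The first $g\ell$ entries of its first $\kappa$ rows are $x^1,\dots,x^\kappa$, and the other entries of these rows are ignored. Its last $\Delta$ rows are the coefficients of a vector $\rho(T)=(\rho_1(T),\dots,\rho_m(T))$ of polynomials of degree less than $\Delta$. Set
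\[
R_\nu=\rho_\nu\quad(\nu\in[g\ell]),\qquad
R_0(T)=\sum_{j=1}^{2\ell}T^{(j-1)\Delta}\rho_{g\ell+j}(T).
\]
Note that $R_0$ can be any polynomial of degree less than $2\ell\Delta$, independently of the other $R_\nu$.

For $\sigma\in\F$, each of $\gamma(\sigma)$, $\gamma'(\sigma)$ and $\rho(\sigma)$ can be read from a linear combination of the rows of $W$ whose coefficients do not depend on $W$. Let these coefficients form the three rows of $L_\sigma$. The matrix $L_\sigma W$ determines all the values
\[
Q_\nu(\sigma)-Z(\sigma)R_\nu(\sigma),\qquad 0\le\nu\le g\ell.
\]
Let $A_\sigma$ consist of the $3\times m$ matrices for which all these values are zero. The polynomial $B$ has at most $h^{2\ell}\le p^m$ terms, so all the sets $A_\sigma$ can be listed in time $p^{O(m)}$.

\medskip\noindent\textbf{(Completeness)}
Take $x^1,\dots,x^\kappa$ satisfying~\eqref{eq:sys}. The degree bounds allow us to choose $\rho$ so that $R_\nu=Q_\nu/Z$ for every $\nu$. All tests then accept.

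\medskip\noindent\textbf{(Soundness)}
For any $W$, each polynomial $Q_\nu-ZR_\nu$ has degree less than $\kappa^2+2\ell\Delta\le D$. If more than $D$ tests accept, all these polynomials are zero. Then~\eqref{eq:sys} holds, and $G$ has a clique of size $\kappa g$.
\end{proof}

\section{Hardness from \texorpdfstring{$\FPT\neq\Wone$}{FPT != W[1]}}\label{sec:w1}

Our frame is based on the \emph{tree class} $\cT_w$. Its domain is the set $\{0,1\}^{<w}$ of binary strings of length less than $w$, which we call \emph{nodes}. For each $z\in\{0,1\}^w$ it has the concept
\[
s_z(v)=1\quad\Longleftrightarrow\quad v1\text{ is a prefix of }z.
\]
The nodes themselves form a mistake tree, and there are $2^w$ concepts. Hence $\Ldim(\cT_w)=w$.

The test attached to a node will depend on the path leading to it. Intuitively, an adversary who can pass only a small fraction of the tests must skip many levels to reach the next usable node, and skipped levels do not force mistakes. We first make this precise for a shallow tree, and then stack many shallow trees.

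\subsection{Coloring a Shallow Tree}

\begin{lemma}\label{lem:color}
Let $b,m\ge1$ be integers with $m\le2^{4b}$. Put $q=2^{8b}$, $R=\lceil\log(5m)\rceil$ and $w=bR$. In time $q^{O(m)}$ one can compute a coloring $\theta:\{0,1\}^{<w}\to[q]$ such that, for every $I\subseteq[q]$ with $|I|\le m$, the restriction of $\cT_w$ to $\theta^{-1}(I)$ has Littlestone's Dimension less than $2R$.
\end{lemma}

\begin{proof}
A \emph{chain} is a set of $R$ nodes that are prefixes of a common string in $\{0,1\}^w$. There are at most $2^w\binom wR\le4^w=q^{R/4}$ chains. Let $r=\lceil5m/R\rceil$. Since $R\le 5m$, we have $5m\le rR\le10m$. Also $r\le5m\le2^R$.

Color the nodes independently and uniformly. For each $I\subseteq[q]$ of size $m$ and each collection of $r$ pairwise disjoint chains, consider the bad event that all $rR$ of their nodes have colors in $I$. There are at most $q^{m+rR/4}\le q^{4m}$ bad events. Each has probability $(m/q)^{rR}\le q^{-rR/2}$. The expected number that occur is therefore at most
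\[
q^{m-rR/4}\le q^{-m/4}<1.
\]
Now fix the colors one node at a time, never increasing the conditional expectation. There are fewer than $2^w=q^{R/8}\le q^m$ nodes, and each conditional probability is zero or a power of $m/q$. So in time $q^{O(m)}$ we obtain a coloring $\theta$ for which no bad event occurs.

Suppose, for contradiction, that some $I$ violates the conclusion. We may assume $|I|=m$. Then $\cT_w$ has a mistake tree of depth $2R$ with all samples in $\theta^{-1}(I)$.

We claim that these samples are distinct. A sample cannot occur twice on one path, since its label is determined the second time. Suppose a sample $v$ occurs in both subtrees below a vertex holding $v'$. Then $(s_z(v),s_z(v'))$ takes all four values as $z$ varies. This is impossible, because the sets of strings extending $v1$ and $v'1$ are nested or disjoint.

From each of the $2^R$ vertices at depth $R$ of the mistake tree, follow the label $1$ for $R$ steps. The $R$ samples met along the way are labeled $1$ by a single concept, so they form a chain. This gives $2^R\ge r$ pairwise disjoint chains with colors in $I$. Thus a bad event occurs, a contradiction.
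\end{proof}

\subsection{The Tree Frame}

Two obstacles remain. The set $\Gamma$ in the restricted game may have many more than $m$ elements, and it may grow during the game. Stacking the shallow trees, with a separate palette for each layer, confines both effects to a few layers.

\begin{lemma}\label{lem:frame}
Let $b,m,q,R,w$ be as in Lemma~\ref{lem:color}. Let $K\ge1$ and $D\le Km$, and let $p\ge bKq$ be a prime. Put $t=b^2KR$. In time $2^{O(t)}p^{O(m)}$ one can construct a frame of length $t$ over $\F_p$ with $|V|<2^t$ and
\[
\Ldim(\cS)=t,\qquad M(K,D)\le 7t/b.
\]
\end{lemma}

\begin{proof}
Let $J=bK$, so that $t=Jw$. Take $V=\{0,1\}^{<t}$ and $\cS=\cT_t$. Identify $\{0,\dots,J-1\}\times[q]$ with a subset of $\F_p$. Each node can be written uniquely as $v=\pi v'$ with $|\pi|=jw$ and $|v'|<w$. Define
\[
\tau(v)=(j,\theta(v')),
\]
where $\theta$ is given by Lemma~\ref{lem:color}.

We give a learner for the restricted game with target $s_z$. It maintains a prefix $\pi$ of $z$ of length $jw$, initially empty. For the current set $\Gamma$, write $\Gamma_j=\{c\in[q]:(j,c)\in\Gamma\}$. A sample $v$ is handled as follows.
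\begin{enumerate}
\item Suppose $\pi$ is not a prefix of $v$. Then $s_z(v)=1$ iff $v1$ is a prefix of $\pi$, so we predict correctly.
\item Suppose $v=\pi v'$ with $|v'|<w$. Then $\theta(v')\in\Gamma_j$. The label is that of $v'$ under the concept of $\cT_w$ given by the $w$ bits of $z$ after $\pi$. Use an optimal learner for the restriction of $\cT_w$ to $\theta^{-1}(\Gamma_j)$, and restart it whenever $\pi$ or $\Gamma$ changes.
\item Suppose $v=\pi v'$ with $|v'|\ge w$. Predict $0$. A mistake shows that $v$ is a prefix of $z$. In that case replace $\pi$ by the longest prefix of $v$ whose length is a multiple of $w$.
\end{enumerate}
Each mistake in the third case increases $j$, so there are at most $J-1$ of them.

An \emph{epoch} is a maximal period during which $\pi$ and $\Gamma$ stay fixed. There are at most $J+K$ epochs. Call an epoch \emph{heavy} if $|\Gamma_j|>m$ for its value of $j$. The second case causes at most $w$ mistakes in a heavy epoch. By Lemma~\ref{lem:color}, it causes fewer than $2R$ in any other epoch.

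Since $\Gamma$ only grows and has at most $D$ elements, at most $D/m\le K$ values of $j$ occur in heavy epochs. Each heavy epoch is either the first epoch with its value of $j$, or begins with one of the at most $K$ enlargements of $\Gamma$. So there are at most $2K$ heavy epochs. Altogether,
\[
M(K,D)\le J+2R(J+K)+2Kw=bK+4bKR+2KR\le7bKR=7t/b.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:w1}}

It remains to choose parameters that keep the reduction polynomial. The important point is that $\log p$ and $\log h$ are both $\Theta(\log\log N)$.

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
Suppose there is a polynomial-time $(C\log\log n)$-approximation algorithm, where $C\ge1$. Constants in the $O(\cdot)$ notation may depend on $C$, but not on $k$.

Let $(G,k)$ be an instance of Clique with $k\ge2$. Add isolated vertices until the number $N$ of vertices is at least $2^{k^{10}}$ and exceeds a sufficiently large constant. Write $\lambda=\log N$, so that $k\le\lambda^{1/10}$. Set
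\[
\kappa=k,\qquad g=1,\qquad h=\lceil\lambda^{1/4}\rceil,\qquad
\ell=\lceil\lambda/\log h\rceil,\qquad b=\lceil40C\log\lambda\rceil.
\]
Then $h^\ell\ge N$, and the parameters of Lemma~\ref{lem:test} satisfy
\[
K=O(\lambda^{9/20}),\qquad m=3\ell=O(\lambda/\log\lambda),\qquad D\le Km.
\]
In particular, $m\le2^{4b}$. Choose a prime $p$ between $bK2^{8b}$ and $2bK2^{8b}$. Then $p>\max\{h,\kappa^2,2g^2\}$ and $\log p=O(\log\lambda)$.

Apply Lemma~\ref{lem:test} to $G$, take the frame of Lemma~\ref{lem:frame}, and let $\C$ be the class given by Theorem~\ref{thm:red}. Here $R=O(\log\lambda)$ and $t=b^2KR=O(\lambda^{9/20}\log^3\lambda)$. Therefore
\[
(m+tK)\log p=O(\lambda)+O(\lambda^{9/10}\log^4\lambda)=O(\lambda).
\]
The whole construction thus takes time $N^{O(1)}$. For large $N$, its size $n$ satisfies $\log\log n\le2\log\lambda$.

\begin{itemize}
\item (Completeness) If $G$ has a $k$-clique, then $\Ldim(\C)\ge t$. The algorithm outputs at least $t/(2C\log\lambda)\ge20t/b$.
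\item (Soundness) Otherwise, since $t/b=bKR$ is at least both $K$ and $\log m$, the output is at most
\[
\Ldim(\C)\le7t/b+5K+3\log m\le15t/b.
\]
\end{itemize}
So we can decide $(G,k)$ in time $N^{O(1)}$. Accounting for the padding, this is $2^{O(k^{10})}$ times a fixed polynomial in the original number of vertices. Hence $\FPT=\Wone$.
\end{proof}

\section{Hardness from the Log-Clique Hypothesis}\label{sec:logclique}

Under Assumption~\ref{as:logclique} we may use a quasi-polynomial reduction. We can then take $t$ much larger than $D$, and a simple frame of large VC Dimension suffices.

\begin{proof}[Proof of Theorem~\ref{thm:logclique}]
Suppose that, for some $\eps\in(0,1/2)$, one of the two dimensions has a polynomial-time $(\log n)^{1/2-\eps}$-approximation algorithm. Let $G$ have $N$ vertices, with $N$ sufficiently large, and let $k\le\lambda=\log N$. Set
\[
\kappa=\lceil\lambda^{\eps/4}\rceil,\qquad g=\lceil\lambda/\kappa\rceil,\qquad h=2,\qquad \ell=\lceil\lambda\rceil+1.
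\]
Add $\kappa g-k$ new vertices, each adjacent to all other vertices. The new graph has at most $2N\le h^\ell$ vertices. It has a clique of size $\kappa g$ iff $G$ has one of size $k$.

Apply Lemma~\ref{lem:test} with a prime $p$ between $\lambda^3$ and $2\lambda^3$. This gives
\[
K\le3\kappa^2,\qquad m=O(\lambda^{2-\eps/4}),\qquad D=6\kappa^2\ell.
\]
Let $t=3D\lceil\lambda^{1-2\eps}\rceil$, which is at most $p$. Use the frame with $V=[t]$, $s_z(v)=z_v$, and any injective map $\tau$. Then $\VC(\cS)=t$. At most $D$ distinct samples can appear in the restricted game, so a learner that memorizes labels shows $M(K,D)\le D$.

Since $tK=O(\kappa^4\lambda^{2-2\eps})=O(\lambda^{2-\eps})$, Theorem~\ref{thm:red} produces $\C$ in time
\[
2^{O(\lambda^{2-\eps/4}\log\lambda)}\le N^{O(\lambda^{1-\eps/5})}.
\]
In particular, $\log n\le\lambda^2$ for large $N$, so the approximation ratio is at most $\lambda^{1-2\eps}$.

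\begin{itemize}
\item (Completeness) If $G$ has a $k$-clique, both dimensions are at least $t$, and the output is at least $3D$.
\item (Soundness) Otherwise, both dimensions, and hence the output, are at most $D+5K+3\log m\le2D$.
\end{itemize}
This decides the instance in time $N^{O(\lambda^{1-\eps/5})}$, contrary to Assumption~\ref{as:logclique}.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

We have shown that $\FPT\neq\Wone$ excludes polynomial-time $O(\log\log n)$-approximation of Littlestone's Dimension. The ideal statement would exclude $o(\log n)$-approximation of both dimensions under the same assumption. We fall short of it in two ways.

The first is the ratio. The gap of the tree frame is $O(\log p)$. For our tests to have polynomial size, we need $h\ge p^{\Omega(1)}$. On the other hand, $h\le K\le t\le\log n$ in the YES case. Hence $p$ is polylogarithmic, and this construction cannot go beyond $O(\log\log n)$.

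The second is VC Dimension. The soundness threshold $D$ of our polynomial-size instances exceeds $\log n$, and we overcome this only by letting the tests depend on earlier labels. A shattered set offers no such adaptivity. Suppose instead that Gap Linear Test were $\Wone$-hard with $m\log p=O(\log N)$, $K(K+D+\log m)\log p=o(\log N)$ and $K+D+\log m=o(p)$. Then the frame of Section~\ref{sec:logclique} would give hardness of every constant factor for VC Dimension too. Finding such tests seems to call for polynomial-length locally decodable codes that use fewer queries than Reed--Muller codes.

Finally, the thresholds in our reductions grow with $N$. Our results therefore concern polynomial-time algorithms, and they do not exclude approximation algorithms that are fixed-parameter tractable in the dimension.

\end{document}
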